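\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr_0}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
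\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\title{The Kyiv formula and the connection problem\\ for the higher rank Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first solve the Jimbo--Miwa--M\^ori--Sato equation of arbitrary rank $n$, for non-resonant monodromy, by explicit convergent series. Its tau function is a Fourier sum of Nekrasov partition functions of the quiver with ranks $1,2,\dots,n-1$, and the entries of the solution are given by ratios of such sums. We then solve the connection problem between the caterpillar critical points, including the constant factor of the tau function, which is a finite product of Barnes $G$-functions. For $n=3$ these results give the Kyiv formula and the connection constant of Painlev\'e VI.
\end{abstract}

\section{Introduction}

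This paper concerns the equations
\begin{equation}\label{iso}
\frac{\partial\Phi}{\partial u_k}=\big[\ad_U^{-1}\ad_{E_k}\Phi,\ \Phi\big],\qquad k=1,\dots,n,
\end{equation}
for an $n\times n$ matrix $\Phi(u)$, where $U=\diag(u_1,\dots,u_n)=\sum u_kE_k$. They go back to Jimbo, Miwa, M\^ori and Sato \cite{JMMS}, and they express that the Stokes matrices $S_\pm$ of
\begin{equation}\label{lin}
\frac{\dd F}{\dd z}=\Big(U+\frac{\Phi}{z}\Big)F
\end{equation}
are locally constant \cite{JMU}. The diagonal entries $\theta_k=\Phi_{kk}$ and the eigenvalues of $\Phi$ do not depend on $u$. The tau function is defined, up to a constant factor, by
\begin{equation}\label{tau}
\dd\log\tau=\sum_{i<j}\Phi_{ij}\Phi_{ji}\,\dd\log(u_i-u_j).
\end{equation}
Let $\Delta$ be the union of the hyperplanes $u_i=u_j$. Miwa \cite{Miwa} proved that, if the eigenvalues of $\Phi$ are distinct modulo $\Z$, then $\Phi$ is meromorphic and $\tau$ is holomorphic on the universal cover of $\C^n\setminus\Delta$. For $n=3$ the system \eqref{iso} is equivalent to Painlev\'e VI \cite{Harnad}.

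Xu \cite{Xu1} and Tang and Xu \cite{TX} studied \eqref{iso} at the \emph{caterpillar point} $|u_1|\ll\dots\ll|u_n|$. They showed that a generic solution has a regularized limit $\Phi_0$ there, and expressed $S_\pm$ through $\Phi_0$. Wang, Xie and Xu \cite{WXX} identified the case $n=3$ of these results with Jimbo's formula \cite{Jimbo}. They proposed to develop the transcendents $\Phi(u)$ as special functions, which requires
\begin{itemize}
\item[(a)] a description of the solutions near a critical point;
\item[(b)] the relation of this description to the monodromy;
\item[(c)] connection formulas between different critical points.
\end{itemize}

For Painlev\'e VI, two results complete Jimbo's answer to these problems. The first is the \emph{Kyiv formula}, which gives the entire expansion of $\tau$ in closed form. It was found in \cite{GIL} and derived in \cite{ILTe,BS,GL}. The second is the formula for the \emph{connection constant}, the ratio of the normalizations of $\tau$ at two critical points. It was conjectured by Iorgov, Lisovyy and Tykhyy \cite{ILT} and proved by Its, Lisovyy and Prokhorov \cite{ILP}.

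For $n\ge4$, the expansion of $\Phi$ is known through a recursion \cite{TX}, and the limits $\Phi_0$ at two special critical points are related in \cite{Xu2}. Alekseev, Neitzke, Xu and Zhou \cite{ANXZ} predicted from gauge theory that a Kyiv formula should exist. Here we prove such a formula and compute the connection constants, for every $n$.

\subsection{The parameters of a transcendent}

Put $v_k=-u_k$, and let $\cU$ be the domain
\[
\arg v_1>\arg v_2>\dots>\arg v_n>\arg v_1-2\pi .
\]
It is convex in the coordinates $\log v_k$ and does not meet $\Delta$. For an ordering $\sigma=(\sigma_1,\dots,\sigma_n)$ of $[n]=\{1,\dots,n\}$, let $\cU_\sigma\subset\cU$ be the chamber $|u_{\sigma_1}|<\dots<|u_{\sigma_n}|$. These $n!$ chambers fill $\cU$ up to their walls, and each of them leads to a caterpillar point.

Fix a solution $\Phi$ on $\cU$, with Stokes matrices $S_\pm$ in the convention of \cite{WXX} (see Section \ref{sec:stokes}). All our formulas are written in terms of the matrix
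\begin{equation}\label{pencil}
A(y)=\tfrac12\big(e^{-\ii\pi y}S_+^{-1}+e^{\ii\pi y}S_-\big).
\end{equation}
For $I\subset[n]$ let $A_I$ be its principal minor, with $A_\emptyset=1$. For $i,j\notin I$ write $Ii=I\cup\{i\}$, and let $A_I^{ij}$ be the minor with rows $(I,i)$ and columns $(I,j)$. The Desnanot--Jacobi identity reads
\begin{equation}\label{DJ}
A_{Ii}A_{Ij}-A_I^{ij}A_I^{ji}=A_IA_{Iij}.
\end{equation}
The matrices $S_\pm$ are triangular with diagonal entries $e^{-\ii\pi\theta_k}$. This fixes the two extreme coefficients of the trigonometric polynomial $A_I$, so we can write
\begin{equation}\label{exponents}
A_I(y)=\prod_{a=1}^{|I|}\cos\pi(y-\lambda^I_a),\qquad \sum_a\lambda^I_a=\sum_{i\in I}\theta_i .
\end{equation}
For $\lambda^{[n]}$ we take the eigenvalues of $\Phi$. For the other sets $I$ any choice satisfying \eqref{exponents} is allowed.

We call $\Phi$ \emph{non-resonant for $\sigma$} if the minors $A_{\{\sigma_1,\dots,\sigma_k\}}$, $1\le k\le n$, have simple zeros and no two consecutive ones have a common zero. This holds outside a proper analytic subset of the initial values. For the natural ordering $\sigma=\id$, the \emph{parameters} of $\Phi$ are the triangular array $\lambda$ with rows $\lambda^{(k)}=\lambda^{[k]}$, and the numbers
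\begin{equation}\label{sdef}
s^{(k)}_a=s_k\big(\lambda^{(k)}_a+\tfrac12\big),\qquad s_k(y)=\pi\,\frac{A_{[k-1]}^{k,k+1}(y)}{A_{[k+1]}(y)},\qquad 1\le a\le k<n .
\end{equation}
They are nonzero by \eqref{DJ}. For any other ordering we first permute the rows and columns of $A$.

\subsection{The Kyiv formula in arbitrary rank}

For complex vectors $\mu,\mu'$ we write $|\mu|^2=\sum\mu_a^2$ and $f(\mu-\mu')=\prod_{a,b}f(\mu_a-\mu'_b)$. Let $G$ be the Barnes function, so that $G(1+z)=\Gamma(z)G(z)$ and $G(1)=1$. For partitions $Y,Y'$ put
\[
N_{Y,Y'}(z)=\prod_{\square\in Y}\big(z+a_Y(\square)+l_{Y'}(\square)+1\big)\prod_{\square\in Y'}\big(z-a_{Y'}(\square)-l_Y(\square)-1\big),
\]
where $a_Y(r,c)=Y_r-c$ and $l_Y(r,c)=Y^T_c-r$. With $t_k=v_k/v_{k+1}$, the Nekrasov function of a triangular array $\mu$ is
\[
Z(\mu;t)=\sum_{Y}\prod_{k=1}^{n-1}(-t_k)^{\sum_a|Y^{(k)}_a|}\,
\frac{\prod_{c\le k+1,\ a\le k}N_{Y^{(k+1)}_c,Y^{(k)}_a}\big(\mu^{(k+1)}_c-\mu^{(k)}_a\big)}
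{\prod_{a,b\le k}N_{Y^{(k)}_a,Y^{(k)}_b}\big(\mu^{(k)}_a-\mu^{(k)}_b\big)} .
\]
The sum runs over partitions $Y^{(k)}_a$, $1\le a\le k<n$, of sizes $|Y^{(k)}_a|$, and $Y^{(n)}_c=\emptyset$. Set
\begin{gather*}
C(\mu)=\prod_{k=1}^{n-1}\frac{G(1+\mu^{(k+1)}-\mu^{(k)})}{G(1+\mu^{(k)}-\mu^{(k)})},\qquad
h_k(\mu)=\tfrac12\big(|\mu^{(k)}|^2-|\mu^{(k-1)}|^2-\theta_k^2\big),\\
\cB(\mu;u)=C(\mu)\,Z(\mu;t)\prod_{k=1}^nv_k^{h_k(\mu)} .
\end{gather*}
Let $\Lambda^{ij}$ be the set of integer arrays $m$ with $m^{(n)}=0$ and row sums $\sum_am^{(k)}_a=1_{i\le k}-1_{j\le k}$. Keeping the $\theta_k$ fixed, define
\begin{equation}\label{kyiv}
\tau^{ij}=\sum_{m\in\Lambda^{ij}}\ \prod_{1\le a\le k<n}\Big[(-1)^{m^{(k)}_a(m^{(k)}_a-1)/2}\big(s^{(k)}_a\big)^{m^{(k)}_a}\Big]\ \cB(\lambda+m;u).
\end{equation}
For $i=j$ all row sums vanish, and we denote the series by $\tau_{\id}$.

\begin{theorem}\label{thm:kyiv}
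Let $\Phi$ be non-resonant for the natural ordering. The series \eqref{kyiv}, as sums over $(m,Y)$, converge absolutely and locally uniformly for $0<|u_1|<\dots<|u_n|$. On $\cU_{\id}$, the function $\tau_{\id}$ is a nonzero constant multiple of the tau function of $\Phi$, and
\begin{equation}\label{phi}
\Phi_{ij}=\sgn(j-i)\,(v_j-v_i)\,v_i^{-\theta_i-\frac12}\,v_j^{\theta_j-\frac12}\ \frac{\tau^{ij}}{\tau_{\id}},\qquad i\ne j .
\end{equation}
The same holds on $\cU_\sigma$ for any ordering $\sigma$ for which $\Phi$ is non-resonant, after the indices of $A$, $\Phi$ and $v$ are permuted accordingly. We denote the resulting tau function by $\tau_\sigma$.
\end{theorem}

\begin{remark}\label{rem:jimbo}
If $|\re(\lambda^{(k)}_a-\lambda^{(k)}_b)|<1$ for all $a,b\le k<n$, then $\tau_{\id}\sim C(\lambda)\prod v_k^{h_k(\lambda)}$ as $t\to0$ with bounded arguments (Lemma \ref{lem:leading}). These inequalities are the boundary condition of \cite{Jimbo,TX,WXX}. They say that $\re\lambda^{(k)}$ lies in the open Voronoi cell of the root lattice. So the shrinking phenomenon of \cite{TX} amounts to the selection of the largest term of the Fourier sum.
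\end{remark}

\subsection{The connection formula in arbitrary rank}

The functions $\tau_\sigma$ continue to $\cU$, where they are proportional. Any two orderings are joined by adjacent transpositions, so we consider
\[
\sigma=(I,i,j,\dots),\qquad\sigma'=(I,j,i,\dots),\qquad i<j,\quad |I|=k-1 .
\]
Let $(\lambda,s)$ and $(\lambda',s')$ be the parameters of $\Phi$ for $\sigma$ and $\sigma'$. The two arrays are chosen to differ only in the $k$-th row, which is $\lambda^{Ii}$ for $\sigma$ and $\lambda^{Ij}$ for $\sigma'$. Put $P=A_I^{ij}$, $Q=A_I^{ji}$ and
\[
\hG(z)=\frac{G(1+z)}{G(1-z)},\qquad
\nu=\tfrac12\big(|\lambda^{Ii}|^2+|\lambda^{Ij}|^2-|\lambda^{I}|^2-|\lambda^{Iij}|^2\big).
\]

\begin{theorem}\label{thm:conn}
Let $\Phi$ be non-resonant for $\sigma$ and $\sigma'$.
\begin{enumerate}
\item[\rm(i)] The functions $e^{\ii\pi y}P$ and $e^{-\ii\pi y}Q$ lie in the span of $e^{\ii\pi ry}$, $r=1-k,3-k,\dots,k-1$. They are determined by the values
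\[
P=s^{(k)}_aA_{Iij}/\pi,\qquad Q=-\pi A_I/s^{(k)}_a\qquad\text{at } y=\lambda^{Ii}_a+\tfrac12 .
\]
The parameters $(\lambda',s')$ are then given by $A_{Ij}=(A_IA_{Iij}+PQ)/A_{Ii}$ and
\[
s'^{(k-1)}_a=\frac{P}{A_{Ij}}\,s^{(k-1)}_a,\qquad
s'^{(k)}_a=-\pi\frac{A_I}{P},\qquad
s'^{(k+1)}_a=-\frac{P}{A_{Ii}}\,s^{(k+1)}_a .
\]
Each formula is evaluated at $\frac12$ plus the corresponding entry of $\lambda'$, and the last one is absent if $k+1=n$. The other rows of $s$ do not change.
\item[\rm(ii)] Write $P(y)=\mathrm{const}\cdot e^{-\ii\pi y}\prod_{l=1}^{k-1}\cos\pi(y-\omega_l)$. Then on $\cU$
\begin{equation}\label{const}
\frac{\tau_{\sigma'}}{\tau_\sigma}=e^{-\ii\pi\nu}\ \hG(\lambda^{Ij}-\lambda^{I})\ \hG(\lambda^{Ii}-\lambda^{Iij})\ 
\frac{\hG(\omega-\lambda^{Ii})\,\hG(\omega-\lambda^{Ij})}{\hG(\omega-\lambda^{I})\,\hG(\omega-\lambda^{Iij})}.
\end{equation}
The right side depends on the $\omega_l$ only modulo $\Z$. If $P$ has fewer than $k-1$ zeros modulo $\Z$, counted with multiplicity, then it is understood as a limit.
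\end{enumerate}
\end{theorem}

For example, for generic $\Phi$ the constant $\tau_{(n,\dots,1)}/\tau_{(1,\dots,n)}$ between the two opposite caterpillar points is the product of \eqref{const} over all $i<j$, with $I=\{i+1,\dots,j-1\}$. Theorem \ref{thm:kyiv} also has a consequence for the Nekrasov functions themselves.

\begin{cor}\label{cor:nek}
Let $\lambda$ be a triangular array in which no two entries of the same row, or of adjacent rows, differ by an integer. Let $\theta_k$ be the differences of its consecutive row sums.
\begin{enumerate}
\item[\rm(i)] For every $s\in(\C^*)^{n(n-1)/2}$ there is exactly one solution on $\cU$ with parameters $(\lambda,s)$.
\item[\rm(ii)] The series $Z(\lambda;t)$ converges absolutely in the unit polydisc, and $\cB(\lambda;u)$ continues holomorphically to the universal cover of $\C^n\setminus\Delta$.
\end{enumerate}
\end{cor}

The closest earlier result to Theorem \ref{thm:kyiv} is due to Gavrylenko, Iorgov and Lisovyy \cite{FST,WN}. They obtained series of this type, for quivers of constant rank, for the Fuji--Suzuki--Tsuda system and its multivariate extension. The Harnad dual of \eqref{lin} is a degenerate member of their class, so \eqref{kyiv} can be viewed as a singular limit of their formula; our derivation is direct. Theorem \ref{thm:conn}(ii) is the main result. For $n=3$ it gives the constant of \cite{ILT,ILP}, and for $k\ge3$ we know of no earlier formula. Constants for other Painlev\'e equations are treated in \cite{IP,LNR,ILTZ}. We do not treat resonant monodromy, nor the asymptotics at the critical points where two disjoint groups of the $u_k$ collide simultaneously.

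The idea of the proofs is as follows. The Mellin transform turns \eqref{lin} into a Riemann--Hilbert problem on a line, whose jump is essentially $A(y)$. Each ordering $\sigma$ gives a Gauss decomposition of this one jump. Each decomposition gives a discrete Riemann--Hilbert problem in the sense of Borodin \cite{Bor}, and we expand its determinant in Cauchy minors as in \cite{GL}. The connection constant compares two Gauss decompositions. We compute it with Toeplitz operators, in the spirit of \cite{BW,CGL}, and no constant of integration is left to be fixed.

Section \ref{sec:RH} sets up the two Riemann--Hilbert problems. Section \ref{sec:kyiv} proves Theorem \ref{thm:kyiv} and Corollary \ref{cor:nek}. Section \ref{sec:conn} proves Theorem \ref{thm:conn}.

\section{The linear system and its Mellin transform}\label{sec:RH}

\subsection{Stokes matrices}\label{sec:stokes}

We recall some standard facts \cite{BJL,JMU,Boalch}. Put $\Theta=\diag(\theta_k)$ and $V=-U$. The system \eqref{lin} has a unique formal solution $(1+F_1z^{-1}+F_2z^{-2}+\cdots)e^{Uz}z^\Theta$. Substitution gives
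\begin{equation}\label{F1}
(F_1)_{ij}=\frac{\Phi_{ij}}{u_j-u_i}\quad(i\ne j),\qquad
(F_1)_{kk}=-\sum_{j\ne k}\frac{\Phi_{kj}\Phi_{jk}}{u_k-u_j}=-\frac{\partial\log\tau}{\partial u_k}.
\end{equation}
Choose a base point $u^*\in\cU$ with $v_k^*=e^{\ii\phi_k}$ and $\pi/8>\phi_1>\dots>\phi_n>-\pi/8$. It lies in the closure of every chamber $\cU_\sigma$. Such points form a totally real manifold of dimension $n$, so we may assume that $\Phi$ is regular at $u^*$.

For $u$ near $u^*$ we have $|\arg(u_j-u_i)-\pi/2|<\pi/8$ when $i<j$. Hence there are unique solutions $F_+$ and $F_-$ asymptotic to the formal one in the sectors $|\arg z|<7\pi/8$ and $|\arg z+\pi|<7\pi/8$ respectively. The Stokes matrices are defined by
\begin{equation}\label{stokes}
F_+(z)=F_-(z)\,e^{\ii\pi\Theta}S_+,\qquad F_-(ze^{-2\pi\ii})=F_+(z)\,S_-e^{-\ii\pi\Theta}.
\end{equation}
Here $S_+$ is upper triangular, $S_-$ is lower triangular, and $S_-S_+$ has the same eigenvalues as $e^{-2\pi\ii\Phi}$. They are entire functions of $\Phi^*=\Phi(u^*)$. To first order in $\Phi^*$, their off-diagonal entries in the respective triangles are $-2\pi\ii\,\Phi^*_{ij}$.

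It follows that $A(\frac12+\lambda)=\pi(\Phi^*-\lambda)$ to first order in $(\Phi^*,\lambda)$. Thus, if $\Phi^*$ is a small multiple of a generic matrix, we can choose all the $\lambda^I_a$ small and pairwise distinct. The $\omega_l$ can then be chosen small too, since $P=A(y)_{ij}\cos^{k-1}\pi y$ to first order. We call such initial values \emph{small}; they form a nonempty open set. We prove both theorems for small $\Phi^*$ and $u$ near $u^*$, and then continue analytically.

\subsection{A Riemann--Hilbert problem on the imaginary axis}

Put $\Gamma^\pm_I(y)=\prod_a\Gamma\big(\frac12\pm(y-\lambda^I_a)\big)$, so that
\begin{equation}\label{refl}
A_I\,\Gamma_I^+\,\Gamma_I^-=\pi^{|I|}.
\end{equation}
Define a matrix $J$ by
\begin{equation}\label{J}
J(y)_{ij}=\frac1\pi\,\Gamma^-_{\{i\}}(y)\,\Gamma^+_{\{j\}}(y)\,(v_i/v_j)^y\,A(y)_{ij}.
\end{equation}
Its diagonal entries equal $1$. For $i<j$, the entries $J_{ij}$ and $J_{ji}$ are bounded, for large $\eta=\im y$, by a power of $|\eta|$ times
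\[
\exp\big(-\pi|\eta|\pm(\pi-\arg v_i+\arg v_j)\eta\big).
\]
So $J-1$ decays exponentially in vertical strips, because $u\in\cU$.

\begin{lemma}\label{lem:mellin}
Let $\Phi^*$ be small and $u$ near $u^*$. There are matrices $M^\pm(y)$, holomorphic for $\pm\re y>-1/4$, such that $M^+=M^-J$ for $|\re y|<1/4$, and
\[
M^\pm=1+V^{\Theta+\frac12}F_1UV^{-\Theta-\frac12}\,y^{-1}+O(y^{-2})\qquad\text{as } y\to\infty,\ \pm\re y\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hankel contour from $\infty e^{-2\pi\ii}$ to $+\infty$, and put
\[
\Psi^-(y)=\int_0^\infty z^{-y-\frac12}F_+\,\dd z,\qquad
\Psi^+(y)=\frac{e^{-\ii\pi y}}{2\pi}\int_{\mathcal H}z^{-y-\frac12}F_-\,\dd z\cdot e^{\ii\pi\Theta}.
\]
All solutions of \eqref{lin} decay exponentially in the directions within $\pi/4$ of the positive axis, and they are $O(|z|^{-1/4})$ at $0$. Hence $\Psi^+$ is entire and $\Psi^-$ is holomorphic for $\re y<1/4$. Collapsing $\mathcal H$ onto the ray and using \eqref{stokes}, we get $\pi\Psi^+=\Psi^-A$. So the jump relation holds for
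\[
M^\pm=V^{\Theta+\frac12}\,\Psi^\pm\,V^{-y}\diag\big(\Gamma^\pm_{\{k\}}\big)^{\pm1}.
\]

For the asymptotics, write the $k$-th column of $F_\mp$ as
\[
e^{-v_kz}z^{\theta_k}\big(e_k+F_1e_kz^{-1}+F_2e_kz^{-2}+z^{-5/2}g(z)\big),
\]
where $|g|\le\mathrm{const}\cdot\min(|z|^{1/2},|z|^{-1/2})$ on closed subsectors. For $\Psi^-$ assume at first that $\re y\le-4$. By the integrals of Euler and Hankel, the first three terms contribute
\[
v_k^{y-\frac12-\theta_k}\big(\Gamma^\pm_{\{k\}}\big)^{\mp1}\big(e_k+u_kF_1e_k\,y^{-1}+O(y^{-2})\big)
\]
to $\Psi^\pm e_k$.

For the last term put $p=\theta_k-y-2$. In $\Psi^-$ substitute $\zeta=v_kz$ and integrate along the ray through $p$. In $\Psi^+$ substitute $\zeta=e^{\ii\pi}v_kz$ and integrate along the vertical line through $-p$. The integral becomes $\int\zeta^pe^{\pm\zeta}g\,\dd\zeta/\zeta$. On these contours $|\zeta^pe^{\pm\zeta}|$ is largest at $\zeta=\mp p$, and $\int|g\,\dd\zeta/\zeta|$ is uniformly bounded. By Stirling's formula the relative error is $O(y^{-2})$.

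Finally, integration by parts gives $(y-\frac12-\Phi)\Psi^-(y)=U\Psi^-(y-1)$. Together with $[F_1,U]=\Phi-\Theta$, this extends the expansion of $M^-$ to $-4\le\re y\le0$.
\end{proof}

\subsection{The Gauss decomposition and a discrete Riemann--Hilbert problem}\label{sec:gauss}

From now on we use only Lemma \ref{lem:mellin} and the decay of $J-1$, and not the triangular shape of $S_\pm$, until Section \ref{sec:proofconn}. So we may treat any ordering as the natural one.

By \eqref{refl}, the Gauss decomposition of $J$ can be written as
\begin{equation}\label{gauss}
J=D_-\,L\,R\,D_+,\qquad (D_\pm)_{kk}=\Gamma^\pm_{\{k\}}\Gamma^\pm_{[k-1]}\big/\Gamma^\pm_{[k]},
\end{equation}
with $D_\pm$ diagonal, $L$ lower unitriangular and $R$ upper unitriangular. The matrix $D_\pm$ is holomorphic and invertible for $\pm\re y\ge0$. Stirling's formula gives $(D_\pm)_{kk}=1\mp h_k(\lambda)/y+O(y^{-2})$ there. The usual formulas for Gauss factors as ratios of minors give
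\begin{equation}\label{LR}
R_{k,k+1}=t_k^y\,s_k\,\Omega_k,\qquad
L_{k+1,k}=\frac{A_{[k-1]}^{k+1,k}}{\pi A_{[k-1]}}\,t_k^{-y}\,\Omega_k^{-1},\qquad
\Omega_k=\frac{\Gamma^+_{[k-1]}\Gamma^-_{[k]}}{\Gamma^+_{[k]}\Gamma^-_{[k+1]}} .
\end{equation}

For $1\le k<n$ let $X_k^\pm=\bigcup_a\big(\lambda^{(k)}_a\pm(\frac12+\Z_{\ge0})\big)$, and let $X$ be the disjoint union of these sets. We call the points of $X_k^+$ \emph{particles} and those of $X_k^-$ \emph{holes} of level $k$. Attach to $x\in X$ the labels
\[
(\ep,\alpha,\beta)=(1,\,k+1,\,k)\ \text{ on }X_k^+,\qquad(\ep,\alpha,\beta)=(-1,\,k,\,k+1)\ \text{ on }X_k^-,
\]
and the weight
\begin{equation}\label{weight}
w(x)=-\big(s_k(x)\,t_k^x\big)^{\ep(x)}\Res_{y=x}\Omega_k(y)^{\ep(x)} .
\end{equation}
By \eqref{LR} and \eqref{DJ}, we have $w=-\Res R_{k,k+1}$ at a particle and $w=\Res L_{k+1,k}$ at a hole. Since $s_k(y+1)=-s_k(y)$, the weights depend only on $(\lambda,s,t)$. By Stirling's formula, $|w(x)|$ is at most a power of $2+|x|$ times a constant multiple of $|t_k|^{|\re x|}$.

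\begin{lemma}\label{lem:drhp}
Let $\Phi^*$ be small and let $u\in\cU_{\id}$ be near $u^*$. There is a bounded function $f:X\to\C^n$ such that
\begin{gather}
f(x)=e_{\beta(x)}+\sum_{\alpha(x')=\beta(x)}\frac{w(x')f(x')}{x-x'},\label{lineq}\\
\sum_{x\in X}w(x)f(x)\,e_{\alpha(x)}^T=V^{\Theta+\frac12}F_1UV^{-\Theta-\frac12}+\diag\big(h_k(\lambda)\big).\label{M1}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mellin} and \eqref{gauss}, the matrices $M^-D_-L$ on the left half plane and $M^+D_+^{-1}R^{-1}$ on the right half plane glue to a meromorphic matrix $M$.

On the left, $L_{ij}$ is the product of $(v_i/v_j)^y$, a periodic function, and a ratio of gamma functions asymptotic to a power of $y$. For $i>j$ it decays exponentially in vertical strips, and $|v_i/v_j|>1$. Hence $L-1$ decays exponentially in the whole left half plane, at any fixed distance from its poles. The same holds for $R-1$ on the right. So $M\to1$ at infinity, away from its poles.

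The poles are zeros of the minors $A_{[k]}$, $k<n$. Factor
\begin{equation}\label{block}
L=L_0\,(1+L_{k+1,k}E_{k+1,k}),\qquad R=(1+R_{k,k+1}E_{k,k+1})\,R_0,
\end{equation}
where the $E_{ij}$ are matrix units. The factors $L_0$ and $R_0$ come from the block Gauss decomposition with the single $2\times2$ block $\{k,k+1\}$. Their denominators are the minors $A_{[l]}$ with $l\ne k$. So $L_0$ is regular on $X_k^-$ and $R_0$ is regular on $X_k^+$.

Therefore at $x\in X$ only the column $\alpha(x)$ of $M$ has a pole. It is simple, with residue $w(x)f(x)$, where $f(x)$ is the value of the column $\beta(x)$ at $x$. The maximum principle on small circles shows that $f$ is bounded. Cauchy's formula on large squares now gives
\[
M(y)=1+\sum_{x\in X}\frac{w(x)f(x)\,e_{\alpha(x)}^T}{y-x}.
\]
This implies \eqref{lineq}. Comparing the coefficients of $1/y$ along the imaginary axis gives \eqref{M1}.
\end{proof}

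\section{The tau function as a determinant and the Kyiv formula}\label{sec:kyiv}

In Sections \ref{sec:det} and \ref{sec:nek}, the pair $(\lambda,s)$ is arbitrary as in Corollary \ref{cor:nek}, and $0<|t_k|<1$.

\subsection{A Fredholm determinant}\label{sec:det}

Define an operator on $\ell^2(X)$ by
\[
K(x,x')=\frac{\sqrt{w(x)}\sqrt{w(x')}}{x-x'}\ \text{ if }\beta(x)=\alpha(x'),\qquad K(x,x')=0\ \text{ otherwise}.
\]
The differences $x-x'$ which occur are bounded away from $0$, and the weights decay geometrically. So $K$ is of trace class. Put $\cD=\det(1-K)$ and, where $\cD\ne0$,
\[
\mathsf M_{ij}=\big(\sqrt w\,1_{\alpha=j}\big)^T(1-K)^{-1}\big(\sqrt w\,1_{\beta=i}\big).
\]
In the situation of Lemma \ref{lem:drhp}, equation \eqref{lineq} shows that $\mathsf M$ is the matrix \eqref{M1}.

\begin{lemma}\label{lem:deriv}
We have $u_k\,\partial_{u_k}\log\cD=-\mathsf M_{kk}$.
\end{lemma}

\begin{proof}
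The weight $w(x)$ is proportional to $(v_{\beta(x)}/v_{\alpha(x)})^x$. Let $\hat x$ denote multiplication by $x$; the operators $\hat xK$ and $K\hat x$ are of trace class. Using $K1_{\alpha=k}=1_{\beta=k}K$ and the cyclicity of the trace, we get
\[
u_k\,\partial_{u_k}\log\cD=-\tr\big((1-K)^{-1}K\hat x\,(1_{\beta=k}-1_{\alpha=k})\big)=-\tr\big((1-K)^{-1}1_{\beta=k}[\hat x,K]\big).
\]
Finally, $1_{\beta=k}[\hat x,K]$ is the rank one operator $(\sqrt w\,1_{\beta=k})(\sqrt w\,1_{\alpha=k})^T$.
\end{proof}

For a finite set $\Xi\subset X$, let $\Xi_k$ be its part of level $k$, and call $\sum_{x\in\Xi_k}\ep(x)$ its $k$-th \emph{charge}. Put
\begin{gather*}
\cV(\Xi)=\prod_k\ \prod_{\substack{x,x'\in\Xi_k\\x\ne x'}}(x-x')^{\ep(x)\ep(x')}\prod_{\substack{x\in\Xi_k\\x'\in\Xi_{k+1}}}(x'-x)^{-\ep(x)\ep(x')},\\
W(\Xi)=(-1)^{\#\{\text{holes in }\Xi\}}\,\cV(\Xi)\prod_{x\in\Xi}w(x).
\end{gather*}
Let $\Sigma^{ij}$ be the sum of $W(\Xi)$ over all $\Xi$ with charges $1_{i\le k}-1_{j\le k}$.

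\begin{lemma}\label{lem:minors}
These sums converge absolutely and locally uniformly in $(\lambda,s,\log t)$. We have $\cD=\Sigma^{ii}$, and $\cD\,\mathsf M_{ij}=\sgn(j-i)\,\Sigma^{ij}$ for $i\ne j$.
\end{lemma}

\begin{proof}
Expand $\cD$ in principal minors, and $\cD\,\mathsf M_{ij}$ in bordered principal minors. By Hadamard's inequality, the absolute values of the terms with $|\Xi|=N$ add up to at most $c^N(N+1)^{(N+1)/2}/N!$, with $c$ locally bounded. So it is enough to identify the terms, and we may take $X$ finite, with arbitrary positions and weights.

Let $p_k$ and $q_k$ be the lists of particles and holes in $\Xi_k$. The submatrix of $K$ indexed by $\Xi$ splits into blocks, the $k$-th of which has rows $(p_k,q_{k-1})$ and columns $(q_k,p_{k-1})$. All blocks are square exactly when all charges vanish, and then $|\Xi|$ is even. Exchanging the columns $p_k$ with the columns $q_k$, for every $k$, makes the matrix block diagonal and produces the sign $(-1)^{\#\mathrm{holes}}$. Apply Cauchy's formula
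\[
\det\frac1{x_a-y_b}=\frac{\prod_{a<b}(x_a-x_b)(y_b-y_a)}{\prod_{a,b}(x_a-y_b)}
\]
to each block. The product of the results is $\cV(\Xi)$. This proves $\cD=\Sigma^{ii}$.

Now let $r=j-i>0$. Adjoin to $X$ a hole $y_l$ of level $l$ for each $i\le l<j$, and apply the identity just proved. On both sides, take the coefficient of the product of the new weights and multiply it by $\prod_{l=i}^{j-2}(y_{l+1}-y_l)$. Then set all $y_l=y$, multiply by $y^2$, and let $y\to\infty$.

The determinant is $\cD$ times the determinant of an $r\times r$ Schur complement. Only the cycle $y_i\to\dots\to y_{j-1}\to y_i$ survives. It has the sign $-1$, the factors $(y_l-y_{l+1})^{-1}$, and a closing factor asymptotic to $-\mathsf M_{ij}y^{-2}$. So this side gives $(-1)^{r-1}\cD\,\mathsf M_{ij}$. In the sum, the new holes give the sign $(-1)^r$, and their interaction with $\Xi$ is asymptotic to $(-y^2)^{-r}(-y^2)^{r-1}$. So that side gives $(-1)^{r-1}\Sigma^{ij}$.

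For $i>j$, adjoin particles of levels $j,\dots,i-1$ instead. The same operations give $\cD\,\mathsf M_{ij}$ and $-\Sigma^{ij}$.
\end{proof}

\subsection{From Cauchy determinants to Nekrasov functions}\label{sec:nek}

Finite sets $\Xi\subset X$ correspond bijectively to pairs $(m,Y)$, as in \cite{NO}. Namely, remove the holes of $\Xi$ from $\lambda^{(k)}_a-\frac12-\Z_{\ge0}$, and add the particles of $\Xi$ lying in the same coset and level. The resulting set has the form
\[
\big\{\lambda^{(k)}_a+m^{(k)}_a+(Y^{(k)}_a)_r-r+\tfrac12\ :\ r\ge1\big\}.
\]
The charges of $\Xi$ are the row sums of $m$.

\begin{lemma}\label{lem:nek}
The term of \eqref{kyiv} indexed by $(m,Y)$ equals $W(\Xi)\,C(\lambda)\prod_kv_k^{h_k(\lambda)}$.
\end{lemma}

\begin{proof}
On a single coset we have $\sum\ep(x)x=|Y|+\frac12\big((\lambda+m)^2-\lambda^2\big)$. Since $s_k$ is antiperiodic, we also have $\prod s_k(x)^{\ep(x)}=(-1)^{|Y|+m(m-1)/2}s^m$. This accounts for the powers of $v$ and $s$ and for the explicit signs in \eqref{kyiv} and in $Z$. By \eqref{weight}, it remains to show that
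\begin{equation}\label{goal}
(-1)^{\#\mathrm{particles}}\,\cV(\Xi)\prod_k\prod_{x\in\Xi_k}\Res_x\Omega_k^{\ep(x)}
\end{equation}
equals $C(\lambda+m)/C(\lambda)$ times the ratio of the factors $N$ in $Z(\lambda+m;t)$.

We work with finite sums of complex powers of a formal variable $\zeta$. A bar denotes $\zeta\mapsto\zeta^{-1}$, and $\delta=\zeta^{1/2}-\zeta^{-1/2}$. Put $\mathbf G(\sum n_z\zeta^z)=\prod G(1+z)^{n_z}$. Then
\begin{equation}\label{rules}
\mathbf G(\delta\zeta^z)=\Gamma(\tfrac12+z),\qquad\mathbf G(\delta^2\zeta^z)=z .
\end{equation}
Put $\chi_Y=\sum_{(r,c)\in Y}\zeta^{c-r}$ and $\Xi_n=\emptyset$. Adding a box to $Y$ moves one point by one step, so
\begin{equation}\label{gk}
g_k:=\sum_a\zeta^{\lambda^{(k)}_a}+\delta\sum_{x\in\Xi_k}\ep(x)\zeta^x=\sum_a\zeta^{\lambda^{(k)}_a+m^{(k)}_a}\big(1+\delta^2\chi_{Y^{(k)}_a}\big).
\end{equation}
We evaluate $\lim_{\kappa\to0}\prod_{k<n}\mathbf G(g_{k+1}\bar g_k)/\mathbf G(\zeta^\kappa g_k\bar g_k)$ in two ways.

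First use the last expression in \eqref{gk}. The character formula \cite[Theorem 2.11]{NY}, specialized to $t_1t_2=1$, says that
\[
\chi_Y+\bar\chi_{Y'}+\delta^2\chi_Y\bar\chi_{Y'}=\sum_{\square\in Y}\zeta^{a_Y+l_{Y'}+1}+\sum_{\square\in Y'}\zeta^{-a_{Y'}-l_Y-1}.
\]
Hence $\mathbf G\big(\zeta^z(1+\delta^2\chi_Y)(1+\delta^2\bar\chi_{Y'})\big)=G(1+z)N_{Y,Y'}(z)$. So the limit is $C(\lambda+m)$ times the ratio of the factors $N$.

Next use the middle expression in \eqref{gk}, together with \eqref{rules} and $\bar\delta=-\delta$. The terms without $\delta$ give $C(\lambda)$. The terms with $\delta^2$ give $\cV(\Xi)$ and one factor $\kappa$ for each point of $\Xi$. Combined with the terms linear in $\delta$, a point $x\in\Xi_k$ contributes
\[
\kappa\,\bigg(\frac{\Gamma^+_{[k-1]}(x)\,\Gamma^-_{[k]}(x-\kappa)}{\Gamma^+_{[k]}(x+\kappa)\,\Gamma^-_{[k+1]}(x)}\bigg)^{\ep(x)}\ \longrightarrow\ -\ep(x)\Res_x\Omega_k^{\ep(x)} .
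\]
So the limit is also $C(\lambda)$ times \eqref{goal}.
\end{proof}

If $\lambda$ is replaced by $\lambda+m_0$ with $m_0\in\Lambda^{ii}$, then \eqref{sdef} multiplies $s$ entrywise by $(-1)^{m_0}$. Shifting the summation index in \eqref{kyiv}, we find
\begin{equation}\label{quasi}
\tau^{ij}\longmapsto(-1)^{|m_0|^2/2}\,s^{-m_0}\,\tau^{ij}\qquad\text{for all }i,j .
\end{equation}

\begin{lemma}\label{lem:leading}
The function $\tau_{\id}$ is not identically zero, and the asymptotics of Remark \ref{rem:jimbo} holds.
\end{lemma}

\begin{proof}
Suppose that, for some real $\eta$, we have $\re\big((1-\ii\eta)(\lambda^{(k)}_a-\lambda^{(k)}_b)\big)<1$ for all $a,b\le k<n$. A nonzero integer vector $m^{(k)}$ with zero sum is a sum of at most $|m^{(k)}|^2/2$ vectors $e_a-e_b$. Therefore
\[
\re\Big((1-\ii\eta)\big(\lambda^{(k)}\cdot m^{(k)}+\tfrac12|m^{(k)}|^2\big)\Big)>0 .
\]
Let $\log t_k=-(1-\ii\eta)r_k+O(1)$ with $r_k\to+\infty$. Every term of $\cD$ with $\Xi\ne\emptyset$ then tends to $0$, and $\cD\to1$ by dominated convergence. The case $\eta=0$ is Remark \ref{rem:jimbo}.

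In general, order $\C$ lexicographically by real and imaginary parts. By \eqref{quasi} we may choose each row $k<n$ so that $|\lambda^{(k)}|^2$ is minimal. Then $\lambda^{(k)}_a-\lambda^{(k)}_b$ is lexicographically at most $1$, and it differs from $1$ by non-resonance. So the assumption holds for small $\eta>0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:kyiv}}

\begin{proof}[Proof of Theorem \ref{thm:kyiv}]
Lemmas \ref{lem:minors} and \ref{lem:nek} give the convergence, together with
\begin{equation}\label{tauD}
\tau_{\id}=C(\lambda)\,\cD\prod_kv_k^{h_k(\lambda)},\qquad \mathsf M_{ij}=\sgn(j-i)\,\tau^{ij}/\tau_{\id}\quad(i\ne j).
\end{equation}
Let $\Phi^*$ be small, and let $u\in\cU_{\id}$ be near $u^*$ with $\cD\ne0$. By \eqref{F1}, the off-diagonal entries of \eqref{M1} give \eqref{phi}. The diagonal entries, together with Lemma \ref{lem:deriv}, give
\[
u_k\,\partial_{u_k}\log\cD=u_k\,\partial_{u_k}\log\tau-h_k(\lambda).
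\]
So $\tau_{\id}$ satisfies \eqref{tau}.

The non-resonant initial values form a connected set. Along any path in this set, $(\lambda,s)$ continues holomorphically, and so does $\Phi(u)$ for $u$ close to $u^*$. Hence \eqref{tau} and \eqref{phi}, with the denominator $\tau_{\id}$ cleared, hold for every non-resonant $\Phi^*$ and some choice of $\lambda$. By \eqref{quasi} they hold for every choice. They extend to all of $\cU_{\id}$ by analytic continuation in $u$, and $\tau_{\id}\not\equiv0$ by Lemma \ref{lem:leading}. The argument applies to any ordering, as noted in Section \ref{sec:gauss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nek}]
By \eqref{phi}, the parameters determine the solution. So on small initial values, the map $\Phi^*\mapsto(\lambda,s)$ is an injective holomorphic map between manifolds of dimension $n^2$. Its image is therefore open. For $(\lambda,s)$ in this image, the matrix with diagonal $\theta_k$ and entries \eqref{phi} solves \eqref{iso}, has parameters $(\lambda,s)$, and has tau function $\tau_{\id}$. These are analytic identities on the connected set of pairs $(\lambda,s)$ in the statement. So they hold on this whole set, which proves (i).

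The series $Z(\lambda;t)$ comes from the terms with $m=0$, so it converges absolutely. For each $s$, Miwa's theorem continues $\tau_{\id}$ holomorphically to the universal cover. By Hartogs' lemma \cite[Lemma 2.2.11]{Hor}, applied along chains of polydiscs, the continuation is jointly holomorphic in $(s,u)$. Its mean value over the torus $|s^{(k)}_a|=1$ is the required continuation of $\cB(\lambda;u)$.
\end{proof}

\section{The connection problem}\label{sec:conn}

In Sections \ref{sec:toep} and \ref{sec:two}, $\Phi^*$ is small and $u$ is near $u^*$. In particular $J$ is uniformly close to $1$ on $\ii\mathbb R$. The symbol $\int$ denotes the integral from $+\ii\infty$ to $-\ii\infty$.

\subsection{Toeplitz operators}\label{sec:toep}

Write $L^2(\ii\mathbb R,\C^n)=H_+\oplus H_-$, where $H_\pm$ is the Hardy space of the half plane $\pm\re y>0$, and let $\Pi_\pm$ be the projections. For a matrix function $f$ which is smooth on the circle $\ii\mathbb R\cup\{\infty\}$, put $T(f)=\Pi_+f|_{H_+}$. All the factors in \eqref{gauss} are smooth in this sense.

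The operator $T(f)T(g)-T(fg)$ is of trace class. It vanishes if $f$ extends boundedly and holomorphically to the left, or $g$ to the right. If $\mathsf X-T(f)$ is of trace class, we call $f$ the symbol of $\mathsf X$ and put $\Tr\mathsf X=\tr(\mathsf X-T(f))$. The formula of Helton and Howe \cite{HH}, applied entrywise, gives $\Tr[\mathsf X,\mathsf Y]=\frac1{2\pi\ii}\int\tr(f\,\dd g)$ for operators with symbols $f$ and $g$. For invertible $\mathsf Y$ it follows that
\begin{equation}\label{HH}
\Tr(\mathsf Y^{-1}\mathsf X\mathsf Y)=\Tr\mathsf X+\frac1{2\pi\ii}\int\tr(f\,\dd g\,g^{-1}).
\end{equation}

Let $J=\ell\,D\,r$ be the Gauss decomposition with respect to an ordering $\sigma$, with $D$ diagonal and $\ell,r$ unitriangular. Put
\[
\mathsf T_\sigma=T(\ell)\,T(D)\,T(r),\qquad\cE_\sigma=\det\big(T(J)\,\mathsf T_\sigma^{-1}\big).
\]
The function $\cE_\sigma$ is holomorphic in a full neighbourhood of $u^*$. It does not change if $T(\ell)$ or $T(r)$ is replaced by another block unitriangular operator with the same symbol, because their ratio has determinant $1$.

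\begin{lemma}\label{lem:ED}
On the part of $\cU_{\id}$ near $u^*$ we have $\cE_{\id}=\cD$. The same holds for any ordering.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $T(J)=T(D_-)T(LR)T(D_+)$. By the last observation, we may replace $\mathsf T_{\id}$ by $T(D_-)T(L)T(R)T(D_+)$. Therefore
\[
\cE_{\id}=\det(1+\mathsf b\,\mathsf a),\qquad
\mathsf a=\Pi_-R\,T(R)^{-1},\qquad\mathsf b=T(L)^{-1}\Pi_+L|_{H_-} .
\]
For $h\in H_+$, the function $\varphi=h+\mathsf ah$ lies in $RH_+$. For $h\in H_-$, the function $\varphi=h-\mathsf bh$ lies in $L^{-1}H_-$. In both cases $\varphi$ continues meromorphically to the half plane of $h$. By \eqref{block}, its polar part at a point $x\in X$ of that half plane is
\[
-\,w(x)\,\varphi_{\alpha(x)}(x)\,\frac{e_{\beta(x)}}{y-x}.
\]
The decay of $R-1$ and $L^{-1}-1$ allows us to close the contour in the Cauchy integral for $\varphi-h$. So $\varphi-h$ is the sum of these polar parts.

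Let $\ev$ take a function to the vector $(\sqrt{w(x)}\,\varphi_{\alpha(x)}(x))_x$. Let $\iota$ take the basis vector of $x$ to $-\sqrt{w(x)}\,e_{\beta(x)}/(y-x)$. Then $\ev\circ\iota$ is the transpose $\mathsf K$ of $K$. Use the subscripts $+$ and $-$ for the restrictions to particles and to holes. The blocks $\mathsf K_{++}$ and $\mathsf K_{--}$ shift the level by one, so they are nilpotent. We have shown that
\[
\mathsf a=\iota_+(1-\mathsf K_{++})^{-1}\ev_+,\qquad\mathsf b=-\iota_-(1-\mathsf K_{--})^{-1}\ev_- .
\]
Hence, by the Schur complement formula,
\[
\cE_{\id}=\det\big(1-(1-\mathsf K_{--})^{-1}\mathsf K_{-+}(1-\mathsf K_{++})^{-1}\mathsf K_{+-}\big)=\det(1-\mathsf K).\qedhere
\]
\end{proof}

\subsection{Comparison of two Gauss decompositions}\label{sec:two}

Let $\sigma$ and $\sigma'$ be as in Theorem \ref{thm:conn}. On the imaginary axis put
\[
\xi=\log\frac{A_{Ii}A_{Ij}}{A_IA_{Iij}} .
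\]
This function is small and decays exponentially.

\begin{lemma}\label{lem:ratio}
We have
\begin{equation}\label{ratio}
\frac{\cE_{\sigma'}}{\cE_\sigma}=\exp\frac1{2\pi\ii}\int\xi\ \dd\log\Big((v_i/v_j)^y\,P\,\Gamma^-_{Ii}\,\Gamma^+_{Ij}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the $2\times2$ block, with indices $(i,j)$, of the Schur complement of $J$ with respect to $I$, and let $\rho=\det B$. As in \eqref{block}, both Gauss decompositions refine the block decomposition with the diagonal block $B$. The common factors cancel, and $\cE_{\sigma'}/\cE_\sigma=\det(\mathsf B\,\mathsf B'^{-1})$, where
\begin{align*}
\mathsf B&=\begin{pmatrix}1&0\\T(B_{21}/B_{11})&1\end{pmatrix}\begin{pmatrix}T(B_{11})&0\\0&T(\rho/B_{11})\end{pmatrix}\begin{pmatrix}1&T(B_{12}/B_{11})\\0&1\end{pmatrix},\\
\mathsf B'&=\begin{pmatrix}1&T(B_{12}/B_{22})\\0&1\end{pmatrix}\begin{pmatrix}T(\rho/B_{22})&0\\0&T(B_{22})\end{pmatrix}\begin{pmatrix}1&0\\T(B_{21}/B_{22})&1\end{pmatrix}.
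\end{align*}
Moreover $\xi=\log(B_{11}B_{22}/\rho)$.

Multiply $B_{21}$ by a parameter running from $0$ to $1$, and denote the derivative in this parameter by a dot. At the start, $\xi=0$ and $\mathsf B\mathsf B'^{-1}$ is unitriangular. Along the way,
\[
\frac{\dd}{\dd(\text{parameter})}\log\det(\mathsf B\mathsf B'^{-1})=\Tr(\mathsf B^{-1}\dot{\mathsf B})-\Tr(\mathsf B'^{-1}\dot{\mathsf B}'),\qquad
\dot\xi=-\frac{\dot\rho}{\rho}=\frac{B_{12}\dot B_{21}}{\rho}.
\]
We compute the contribution of each factor by \eqref{HH}. The first factor of $\mathsf B$ contributes
\[
\frac1{2\pi\ii}\int\frac{\dot B_{21}}{B_{11}}\cdot\frac{B_{11}^2}{\rho}\,\dd\frac{B_{12}}{B_{11}}=\frac1{2\pi\ii}\int\dot\xi\,\dd\log\frac{B_{12}}{B_{11}} .
\]
The other three triangular factors contribute nothing.

For a scalar symbol $f$ close to $1$, write $f=f_-f_+$, with $f_\pm$ holomorphic and invertible for $\pm\re y\ge0$. Then $T(f)=T(f_-)T(f_+)$, and \eqref{HH} gives
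\[
\Tr\big(T(f)^{-1}T(\dot f)\big)=\frac1{2\pi\ii}\int\frac{\dot f}{f}\,\dd\log f_+ .
\]
Conjugating a diagonal operator by a unitriangular one adds no correction in \eqref{HH}. So the two diagonal factors together contribute $\frac1{2\pi\ii}\int\dot\xi\,\dd\log\big((B_{11})_+/(B_{22})_+\big)$. Adding, and integrating in the parameter, we obtain
\[
\log\det(\mathsf B\mathsf B'^{-1})=\frac1{2\pi\ii}\int\xi\,\dd\log\frac{B_{12}}{(B_{11})_-(B_{22})_+}.
\]
Finally, \eqref{J} and \eqref{refl} give
\[
(B_{11})_-=\frac{\Gamma^-_{\{i\}}\Gamma^-_I}{\Gamma^-_{Ii}},\qquad
(B_{22})_+=\frac{\Gamma^+_{\{j\}}\Gamma^+_I}{\Gamma^+_{Ij}},\qquad
B_{12}=\Gamma^-_{\{i\}}\Gamma^+_{\{j\}}\frac{(v_i/v_j)^yP}{\pi A_I}.
\]
Substituting these and using \eqref{refl} for $I$ proves \eqref{ratio}.
\end{proof}

For a function $g$, let $\langle g\rangle$ be the sum of its values at the entries of $\lambda^{Ii}$ and $\lambda^{Ij}$, minus the sum of its values at the entries of $\lambda^I$ and $\lambda^{Iij}$. Thus $\langle1\rangle=\langle y\rangle=0$ and $\langle y^2/2\rangle=\nu$.

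\begin{lemma}\label{lem:integral}
Let $g$ be holomorphic and of polynomial growth in a strip $|\re y|<\frac12+\epsilon$. Then
\[
\frac1{2\pi\ii}\int\xi(y)\ \dd\big(g(y+\tfrac12)-g(y-\tfrac12)\big)=\langle g\rangle .
\]
\end{lemma}

\begin{proof}
The function $\xi'$ is $1$-periodic and decays exponentially. After integration by parts, the left side is $\frac1{2\pi\ii}\oint\xi'(y-\frac12)g(y)\,\dd y$, taken counterclockwise around the strip $|\re y|\le\frac12$. The sum of the residues is $\langle g\rangle$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:conn}}\label{sec:proofconn}

\begin{proof}[Proof of part {\rm(i)}]
The coefficient of $e^{\ii\pi ky}$ in $P$ is a multiple of the minor of the lower triangular matrix $S_-$ with rows $(I,i)$ and columns $(I,j)$. This minor vanishes because $i<j$. Similarly, $Q$ has no term $e^{-\ii\pi ky}$. A function in the stated $k$-dimensional span is determined by its values at $k$ points which are distinct modulo $\Z$. The values of $P$ and $Q$, and the formulas for $A_{Ij}$ and $s'^{(k)}$, follow from \eqref{sdef} and \eqref{DJ}.

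For a set $N$, let $A^\vee_N$ be the adjugate of the principal submatrix of $A$ on $N$. For $l\notin N$, let $c_l$ be the $l$-th column of $A$ restricted to $N$. By Cramer's rule, $A^{hl}_{N\setminus h}=(A_N^\vee c_l)_h$. At a zero of $A_N$ the matrix $A_N^\vee$ has rank one.

Take $N=I$. At a zero of $A_I$, both $A_{Ii}$ and $P$ are obtained by applying one and the same linear form to $A_I^\vee c_i$ and to $A_I^\vee c_j$. Hence $A_I^\vee c_j=(P/A_{Ii})\,A_I^\vee c_i$, which gives $s'^{(k-1)}$. Now take $N=Iij$. At a zero of $A_N$ we have
\[
\frac{A_{Ij}^{il}}{A_{Ii}^{jl}}=\frac{(A_N^\vee)_{ij}}{(A_N^\vee)_{jj}}=-\frac{P}{A_{Ii}},
\]
which gives $s'^{(k+1)}$. The minors defining the other rows of $s$ are the same for $\sigma$ and $\sigma'$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
First let $\Phi^*$ be small. The logarithm in \eqref{ratio} equals $g(y+\frac12)-g(y-\frac12)$, up to a constant, for
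\begin{multline*}
g(y)=\frac{y^2}{2}\Big(\log\frac{v_i}{v_j}-\ii\pi\Big)+\sum_l\log\hG(\omega_l-y)\\
+\sum_a\log G(1+y-\lambda^{Ij}_a)-\sum_a\log G(1+\lambda^{Ii}_a-y).
\end{multline*}
Write $[N,N']=G(1+\lambda^N-\lambda^{N'})$. Lemmas \ref{lem:ratio} and \ref{lem:integral} give
\[
\frac{\cE_{\sigma'}}{\cE_\sigma}=\Big(\frac{v_i}{v_j}\Big)^{\nu}e^{-\ii\pi\nu}\,
\frac{\hG(\omega-\lambda^{Ii})\hG(\omega-\lambda^{Ij})}{\hG(\omega-\lambda^{I})\hG(\omega-\lambda^{Iij})}\cdot
\frac{[Ij,Ij]\,[Ii,I]\,[Ii,Iij]}{[Ii,Ii]\,[I,Ij]\,[Iij,Ij]} .
\]
By \eqref{tauD} and Lemma \ref{lem:ED}, the continuation of $\tau_\sigma$ to a full neighbourhood of $u^*$ is $\cE_\sigma$ times the prefactor in \eqref{tauD}. The same is true for $\sigma'$. The ratio of the prefactors for $\sigma'$ and $\sigma$ is
\[
\Big(\frac{v_i}{v_j}\Big)^{-\nu}\,\frac{[Ij,I]\,[Iij,Ij]\,[Ii,Ii]}{[Ii,I]\,[Iij,Ii]\,[Ij,Ij]} .
\]
The product of the last two displays is \eqref{const}.

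Next we check that \eqref{const} does not depend on the choices made. We use $\hG(z+1)=-\pi\hG(z)/\sin\pi z$. A shift of $\omega_l$ by $1$ multiplies the right side by the value of $A_IA_{Iij}/(A_{Ii}A_{Ij})$ at a zero of $P$. This value is $1$ by \eqref{DJ}. Replacing $\lambda^N$ by $\lambda^N+e_a-e_b$ multiplies the right side by $\pm\chi(\lambda^N_a+\frac12)/\chi(\lambda^N_b+\frac12)$, according to the table
\[
\begin{array}{c|cccc}
N&Ii&Ij&I&Iij\\\hline
\chi&P/A_{Iij}&P/A_I&A_{Ij}/P&A_{Ii}/P\\
\text{sign}&-&-&+&+
\end{array}
\]
By \eqref{quasi} and part (i), the left side is multiplied by the same factor. Shifts of the other rows change neither side.

Finally, normalize $\tau$ by $\tau(u^*)=1$. By Theorem \ref{thm:kyiv}, $\tau_\sigma/\tau$ and $\tau_{\sigma'}/\tau$ are nonzero and depend holomorphically on $\Phi^*$ along any non-resonant path. The right side of \eqref{const} is holomorphic along such a path as long as $P$ has $k-1$ zeros modulo $\Z$. Indeed, \eqref{DJ} shows that $P$ has no zero in common with the four principal minors. All these conditions hold on the complement of a proper analytic subset, which is connected. So \eqref{const} extends from small initial values to this complement. The remaining non-resonant cases follow by continuity of the left side.
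\end{proof}

\begin{example}
Let $n=2$. Then $\nu=-\Phi_{12}\Phi_{21}$ and $Z=(1-t_1)^{-\nu}$. The two tau functions are $C(\lambda)(v_2-v_1)^{-\nu}$ and $C(\lambda')(v_1-v_2)^{-\nu}$, and on $\cU$ we have $v_1-v_2=e^{\ii\pi}(v_2-v_1)$. Their ratio is $e^{-\ii\pi\nu}\,\hG(\theta_1-\lambda^{(2)})$, in agreement with \eqref{const}. With $v_2=e^{-\ii\pi}u_2$, the leading term of \eqref{phi} as $u_1\to0$ gives
\[
(S_+)_{12}=-2\pi\ii\,e^{-\ii\pi\theta_1}\,\frac{u_2^{\theta_1-\theta_2}\,\Phi_{12}(0,u_2)}{\Gamma(1+\theta_1-\lambda^{(2)}_1)\,\Gamma(1+\theta_1-\lambda^{(2)}_2)},
\]
which is the formula used in \cite{WXX}.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{ANXZ} A. Alekseev, A. Neitzke, X. Xu and Y. Zhou, WKB asymptotics of Stokes matrices, spectral curves and rhombus inequalities, arXiv:2403.17906.
\bibitem{BJL} W. Balser, W. Jurkat and D. Lutz, On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities I, SIAM J. Math. Anal. 12 (1981).
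\bibitem{BW} E. Basor and H. Widom, On a Toeplitz determinant identity of Borodin and Okounkov, Integral Equations Operator Theory 37 (2000).
\bibitem{BS} M. Bershtein and A. Shchechkin, Bilinear equations on Painlev\'e $\tau$ functions from CFT, Comm. Math. Phys. 339 (2015).
\bibitem{Boalch} P. Boalch, Stokes matrices, Poisson Lie groups and Frobenius manifolds, Invent. Math. 146 (2001).
\bibitem{Bor} A. Borodin, Riemann--Hilbert problem and the discrete Bessel kernel, Int. Math. Res. Not. (2000).
\bibitem{CGL} M. Cafasso, P. Gavrylenko and O. Lisovyy, Tau functions as Widom constants, Comm. Math. Phys. 365 (2019).
\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, Conformal field theory of Painlev\'e VI, J. High Energy Phys. (2012).
\bibitem{FST} P. Gavrylenko, N. Iorgov and O. Lisovyy, On solutions of the Fuji--Suzuki--Tsuda system, SIGMA 14 (2018).
\bibitem{WN} P. Gavrylenko, N. Iorgov and O. Lisovyy, Higher-rank isomonodromic deformations and $W$-algebras, Lett. Math. Phys. 110 (2020).
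\bibitem{GL} P. Gavrylenko and O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, Comm. Math. Phys. 363 (2018).
\bibitem{Harnad} J. Harnad, Dual isomonodromic deformations and moment maps to loop algebras, Comm. Math. Phys. 166 (1994).
\bibitem{HH} J. W. Helton and R. Howe, Integral operators: commutators, traces, index and homology, Lecture Notes in Math. 345, Springer, 1973.
\bibitem{Hor} L. H\"ormander, An introduction to complex analysis in several variables, 3rd ed., North-Holland, 1990.
\bibitem{ILTZ} N. Iorgov, O. Lisovyy, N. Tamarin and Yu. Zhuravlov, Painlev\'e II connection problem revisited, arXiv:2610.28227.
\bibitem{ILTe} N. Iorgov, O. Lisovyy and J. Teschner, Isomonodromic tau-functions from Liouville conformal blocks, Comm. Math. Phys. 336 (2015).
\bibitem{ILT} N. Iorgov, O. Lisovyy and Yu. Tykhyy, Painlev\'e VI connection problem and monodromy of $c=1$ conformal blocks, arXiv:1308.4092.
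\bibitem{ILP} A. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, Duke Math. J. 167 (2018).
\bibitem{IP} A. Its and A. Prokhorov, Connection problem for the tau-function of the sine-Gordon reduction of Painlev\'e-III equation via the Riemann--Hilbert approach, arXiv:1506.07485.
\bibitem{Jimbo} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS 18 (1982).
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent, Physica D 1 (1980).
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Physica D 2 (1981).
\bibitem{LNR} O. Lisovyy, H. Nagoya and J. Roussillon, Irregular conformal blocks and connection formulae for Painlev\'e V functions, arXiv:1806.08344.
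\bibitem{Miwa} T. Miwa, Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, Publ. RIMS 17 (1981).
\bibitem{NY} H. Nakajima and K. Yoshioka, Instanton counting on blowup I, Invent. Math. 162 (2005).
\bibitem{NO} N. Nekrasov and A. Okounkov, Seiberg--Witten theory and random partitions, Progr. Math. 244, Birkh\"auser, 2006.
\bibitem{TX} Q. Tang and X. Xu, The boundary condition for some isomonodromy equations, arXiv:2402.07269.
\bibitem{WXX} Z. Wang, Y. Xie and X. Xu, A new interpretation of Jimbo's formula for Painlev\'e VI, arXiv preprint, 2024.
\bibitem{Xu1} X. Xu, Closure of Stokes matrices I: caterpillar points and applications, arXiv:1912.07196.
\bibitem{Xu2} X. Xu, On the connection formula of a higher rank analog of Painlev\'e VI, arXiv:2202.08054.
\end{thebibliography}

\end{document}
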